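\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\CT}{\mathcal T}
\newcommand{\CN}{\mathcal N}
\newcommand{\CX}{\mathcal X}
\newcommand{\bF}{\breve F}
\newcommand{\bO}{\breve{\mathfrak O}}
\newcommand{\bW}{\breve W}
\newcommand{\bT}{\breve{\mathcal T}}
\newcommand{\bS}{\breve S_2}
\newcommand{\bD}{\breve\Delta}
\newcommand{\ba}{{\breve a}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sc}{\mathrm{sc}}
\newcommand{\af}{\mathrm{af}}

\begin{document}

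\title{Cyclic elements and Tits groups of Iwahori-Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field $F$, split over an unramified extension. A theorem of Ganapathy and He says that the Iwahori-Weyl group of $G(F)$ has a Tits group, that is, an extension by an elementary abelian $2$-group which sits inside $G(F)$ and in which the braid relations hold. Their proof treats the inner forms type by type. We give a short proof that is uniform in the root system. The calculations in finite Tits groups are replaced by two classical properties of Kostant's cyclic element, and by the fact that a group is not the union of two proper subgroups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tits groups of finite Weyl groups and of Iwahori-Weyl groups}
Let $G$ be a connected reductive group over a non-archimedean local field $F$. Suppose that $G$ splits over the completed maximal unramified extension $\bF$, and let $\sigma$ be the Frobenius. Write $W$ and $\bW$ for the Iwahori-Weyl groups of $G(F)$ and $G(\bF)$. Let $\bS$ be the group generated by the elements $\alpha^\vee(-1)$, for $\alpha$ a root over $\bF$, and put $S_2=\bS^\sigma$.

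Tits \cite{Ti} lifted the finite Weyl group of a split group to an extension by a $2$-group, in which the simple reflections have lifts satisfying the braid relations. Ganapathy and He \cite{GH} defined the analogous notion for $W$ and $\bW$; see Definition \ref{def:tits}. The purpose of this paper is to give a simple proof of their existence theorem \cite[Theorems 1.1 and 6.4]{GH}, in the following form.

\begin{theorem}\label{main}
There is a $\sigma$-stable Tits group $\bT$ of $\bW$ such that $\CT=\bT^\sigma$ is a Tits group of $W$. Thus there are an exact sequence
\[1\longrightarrow S_2\longrightarrow \CT\longrightarrow W\longrightarrow 1\]
and lifts $m(w)\in\CT$ of the elements $w\in W$ with the following properties.
\begin{itemize}
\item If $a$ is a simple affine root with gradient $b$, then $m(s_a)^2=b^\vee(-1)$.
\item If $w=s_1\cdots s_r\tau$ is a reduced expression, with $\tau$ of length zero, then $m(w)=m(s_1)\cdots m(s_r)m(\tau)$.
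\end{itemize}
\end{theorem}

There is no condition on the characteristic, the center or the inner form. In \cite[Theorem 4.7]{GH} the group $\CT$ is used to present the Hecke algebras of the congruence subgroups of an Iwahori subgroup. We refer to \cite{Ga} for the affine Weyl groups of ramified groups, and to \cite{Ad,Li} for homomorphic lifts of the length zero elements of split groups.

\subsection{The difficulty and the strategy}
The construction over $\bF$ is easy. The difficulty is to find a $\sigma$-fixed lift in $\bT$ of each $\sigma$-fixed element of length zero. Lang's theorem does not provide one, since $\bS$ is finite. Write $\sigma=\Ad(\dot\nu)\circ\sigma_0$, where $\sigma_0$ preserves a pinning and $\dot\nu$ lifts a length zero element for the adjoint group. We then need lifts that are fixed by $\sigma_0$ and commute with $\dot\nu$. In \cite[\S\S6.3--6.6]{GH} this is approached through a table of the groups of length zero elements and explicit products of Tits lifts in each type. We argue as follows.

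\begin{enumerate}
\item We take all our lifts to fix one cyclic element $e$, a sum of root vectors for the simple roots and the lowest roots. The stabilizer of $e$ is a torus, so the lifts commute.
\item On an $F$-simple factor there are at most two candidates for $e$, which differ in the sign of the lowest root vectors. The elements having a $\sigma_0$-fixed lift that fixes a given candidate form a subgroup. The usual Tits lifts show that these two subgroups cover the whole group. Hence one candidate works for all elements at once.
\end{enumerate}

The notion of an affine pinning, and the plan of twisting a quasi-split Frobenius and taking fixed points, come from \cite{GH}. The idea behind (1) is also known. Lifts of length zero elements that preserve an affine pinning of a loop group are constructed by Dhillon, Li, Yun and Zhu \cite[Proposition 3.14]{DLYZ} and by Li \cite{Li}. Li proves that they commute by means of the cyclic element, and attributes its use to the work on \cite{DLYZ}. As far as we know, step (2) and the application to inner forms are new. No result of \cite{GH,DLYZ,Li} is used below.

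Sections \ref{sec:prelim} and \ref{sec:def} contain notation and standard facts. The proof occupies Sections \ref{sec:cyclic}--\ref{sec:F}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\varpi$ be a uniformizer of $F$ and $\bO$ the valuation ring of $\bF$. Fix a maximal $F$-split torus $A$ of $G$ and an $\bF$-split maximal $F$-torus $T\supset A$, with normalizer $N$. Let $\Phi$ and $W_0$ be the root system and Weyl group of $(G_{\bF},T)$. Let $Q^\vee\subset X_*(T)$ be the coroot lattice, and $P^\vee=X_*(T_\ad)$.

The letter $C$ always denotes an irreducible component of $\Phi$. We have $P^\vee=\bigoplus_CP_C^\vee$ and $Q^\vee=\bigoplus_CQ_C^\vee$. Put $f_C=[P_C^\vee:Q_C^\vee]$. For $\lambda$ in $X_*(T)$ or $P^\vee$, let $\lambda_C$ be its image in $P_C^\vee$.

We use Lang's theorem in this form: if $H$ is an $F$-torus split over $\bF$, then $g\mapsto g\sigma(g)^{-1}$ is surjective on $H(\bO)$.

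\subsection{The Iwahori-Weyl group over $\bF$}\label{sec:bW}
Fix a $\sigma$-stable alcove in the reduced apartment $V$ of $T$ over $\bF$. Take a special vertex of this alcove as origin, so that $V=P^\vee\otimes\BR$ and the affine roots are the $\alpha+k$ with $\alpha\in\Phi$, $k\in\BZ$. The alcove determines a base $\Delta_0$ of $\Phi$, and highest roots $\theta_C$. The simple affine roots and their gradients form the sets
\[\bD=\Delta_0\cup\{-\theta_C+1\}_C,\qquad \Pi=\Delta_0\cup\{-\theta_C\}_C.\]
We have $\bW=N(\bF)/T(\bO)=X_*(T)\rtimes W_0$. The class $t_\lambda$ of $\lambda(\varpi)$ is normalized to act by
\begin{equation}\label{action}
t_\lambda y\,(\alpha+k)=y\alpha+k+\langle y\alpha,\lambda\rangle\qquad(y\in W_0).
\end{equation}
Also $\bW=\bW_\af\rtimes\Omega$, where $\bW_\af=Q^\vee\rtimes W_0$ is the Coxeter group generated by the $s_\ba$, $\ba\in\bD$, and $\Omega\cong X_*(T)/Q^\vee$ is the stabilizer of the alcove.

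Define $\bW_\ad$ and $\Omega_\ad$ in the same way for $G_\ad$. The group $\bW_\ad$ acts on $\bW$ by conjugation, and trivially on $X_*(T)/Q^\vee$. Hence $\Omega_\ad$ acts trivially on $\Omega$. The projection $\Omega_\ad\to W_0$ is injective. Its image $Y=\prod_CY_C$ permutes $\Pi$, and $|Y_C|=f_C$. See \cite[VI, \S2]{Bou}.

The action of $\sigma$ on $X_*(T)$ can be written as $z\delta$, where $z\in W_0$ and $\delta$ is an automorphism of the based root datum. Since $\sigma$ permutes the affine roots, it acts on $V$ as $\nu\delta$, where $\nu=t_\mu z$ for some $\mu\in P^\vee$. Both $\sigma$ and $\delta$ preserve the alcove, so $\nu\in\Omega_\ad$ and $z\in Y$. We keep the notation $\delta,\nu,\mu,z$ throughout.

\subsection{The Iwahori-Weyl group over $F$}\label{sec:W}
The group $W$ is the quotient of $N_G(A)(F)$ by the parahoric subgroup of $Z_G(A)(F)$. Let $\Delta$ be the set of simple affine roots over $F$. We need three standard facts; see \cite[\S5.1]{BT}, \cite[Lemma 1.6, Proposition 1.11]{Ri} and \cite[Theorem A.8]{Lu}.
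\begin{itemize}
\item[(D1)] There is an isomorphism $W\cong\bW^\sigma=\bW_\af^\sigma\rtimes\Omega^\sigma$, compatible with the projections from $N(F)\subset N_G(A)(F)$. The elements of length zero form $\Omega^\sigma$.
\item[(D2)] The elements $a\in\Delta$ correspond to the $\sigma$-orbits $\CX\subset\bD$ whose reflections generate a finite group $\bW_\CX$. Here $a$ is the restriction to $V^\sigma$ of any member of $\CX$, and $s_a$ is the longest element of $\bW_\CX$.
\item[(D3)] If the lengths of two elements of $W$ add in $W$, then they add in $\bW$.
\end{itemize}

\section{Tits groups}\label{sec:def}

\subsection{Finite Weyl groups}\label{sec:finite}
Consider a split reductive group over a field, with torus normalizer $N$. For a nonzero root vector $X\in\operatorname{Lie}U_\alpha$, let $x:\mathbb G_a\to U_\alpha$ be the torus-equivariant isomorphism with $dx(1)=X$. Let $n(X)$ be the unique element of $N\cap U_{-\alpha}x(1)U_{-\alpha}$. It lifts $s_\alpha$, and $X\mapsto n(X)$ commutes with all semilinear automorphisms that preserve the torus. A pinning is a choice of nonzero root vectors $e_\alpha$ for the simple roots. By \cite{Ti} and \cite[8.1.4, 9.3.2, 9.3.5]{Sp} we have:
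\begin{itemize}
\item[(T1)] $n(X)^2=\alpha^\vee(-1)$, and $n(uX)=\alpha^\vee(u)n(X)$ for every nonzero scalar $u$.
\item[(T2)] For any pinning, the $n(e_\alpha)$ satisfy the braid relations. So their product $n_y$ along a reduced word for $y$ depends only on $y$.
\item[(T3)] If $\alpha$ and $y\alpha$ are both simple, then $\Ad(n_y)e_\alpha=e_{y\alpha}$.
\end{itemize}

Let $\mathbf G_\Sc$ and $\mathbf G_\ad$ be the pinned simply connected and adjoint Chevalley groups over $\BZ$ attached to $(\Phi,\Delta_0)$. Let $\CN$ and $\CN_\ad$ be the groups of $\BZ$-points of their torus normalizers. Then $\CN$ is the finite Tits group, an extension of $W_0$ by $Q^\vee\otimes\{\pm1\}$. The group $\CN_\ad$ is an extension of $W_0$ by $P^\vee\otimes\{\pm1\}=\{\pm1\}^{\Delta_0}$, and acts on $\CN$. Each integral root space has two generators $\pm e_\alpha$, and $\CN$ and $\CN_\ad$ permute these generators. So does the pinned automorphism attached to $\delta$, which we also call $\delta$. It satisfies $\delta(n_y)=n_{\delta(y)}$.

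\subsection{Iwahori-Weyl groups}
The following combines \cite[Definitions 3.1 and 3.2]{GH}, for $\bF$-split groups.

\begin{definition}\label{def:tits}
A \emph{Tits group} of $W$ is a subgroup $\CT\subset N_G(A)(F)$ that maps onto $W$ with kernel $S_2$, and contains lifts $m(w)$, $w\in W$, with the two properties listed in Theorem \ref{main}. A \emph{Tits group} of $\bW$ is defined in the same way, with $N(\bF)$, $\bS$ and $\bD$ in place of $N_G(A)(F)$, $S_2$ and $\Delta$.
\end{definition}

\section{Cyclic elements and the finite Tits group}\label{sec:cyclic}

In this section we work over $\BZ\subset\BC$, and write $gX$ for $\Ad(g)X$.

\subsection{Cyclic elements}
By a \emph{cyclic element} we mean a sum $e=\sum_{\alpha\in\Pi}e_\alpha$, where the $e_\alpha$ for $\alpha\in\Delta_0$ form the given pinning, and each $e_{-\theta_C}$ is one of the two generators of its integral root space. A lift $g$ of $y\in Y$ fixes $e$ if and only if $ge_\alpha=e_{y\alpha}$ for all $\alpha\in\Pi$. We use two theorems of Kostant.
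\begin{itemize}
\item[(K1)] A cyclic element is regular semisimple \cite[\S6]{Ko1}. Hence its stabilizer in $\mathbf G_\Sc(\BC)$ is a torus.
\item[(K2)] Let $(e_+,h,e_-)$ be the principal $\mathfrak{sl}_2$-triple with $e_+=\sum_{\alpha\in\Delta_0}e_\alpha$ and $e_-$ in the span of the negative simple root spaces. Then $e_++\ker(\operatorname{ad}e_-)$ meets each adjoint orbit at most once \cite[Theorem 8]{Ko2}.
\end{itemize}
Since $[e_-,e_{-\theta_C}]=0$, it follows from (K2) that distinct cyclic elements are never conjugate.

\begin{lemma}\label{lem:lift}
Let $e$ be a cyclic element and $y\in Y$.
\begin{enumerate}
\item If $g\in\CN_\ad$ lifts $y$ and $ge_\alpha=e_{y\alpha}$ for all $\alpha\in\Delta_0$, then $ge=e$.
\item Some lift of $y$ in $\CN_\ad$ fixes $e$.
\item If $g\in\CN_\ad$ and $n\in\CN$ both fix $e$, then $\Ad(g)(n)=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the sum $g^{-1}e=\sum_{\alpha\in\Pi}g^{-1}e_{y\alpha}$ is a cyclic element conjugate to $e$, so it equals $e$. For (2), multiply any lift of $y$ by a suitable element of $\{\pm1\}^{\Delta_0}$ and apply (1). For (3), a preimage of $g$ in $\mathbf G_\Sc(\BC)$ lies with $n$ in the torus of (K1).
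\end{proof}

\subsection{The choice of a cyclic element}
The next proposition is the key step.

\begin{proposition}\label{prop:key}
Suppose that $\delta$ permutes the components of $\Phi$ transitively.
\begin{enumerate}
\item If $\delta$ fixes some cyclic element, then it fixes a cyclic element $e$ such that every $y\in Y^\delta$ has a lift in $\CN^\delta$ fixing $e$.
\item If $\delta$ fixes no cyclic element, then $Y^\delta=1$ and every $f_C$ is odd.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that

\smallskip
(a) If $1\ne y\in Y^\delta$, then $n_y\in\CN^\delta$ fixes a $\delta$-fixed cyclic element.
\smallskip

By transitivity, $y$ has a nontrivial component in every $Y_C$. So $y$ does not preserve $\Delta_0\cap C$, and $\alpha_C=y^{-1}(-\theta_C)$ is a simple root. Let $e$ be the cyclic element with $e_{-\theta_C}=n_ye_{\alpha_C}$ for all $C$. It is fixed by $\delta$, because $\delta(n_y)=n_y$ and $\delta\alpha_C=\alpha_{\delta C}$. For $\alpha\in\Delta_0$ we have $n_ye_\alpha=e_{y\alpha}$: by definition if $\alpha$ is some $\alpha_C$, and by (T3) otherwise. Now (a) follows from Lemma \ref{lem:lift}(1).

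(1) A $\delta$-fixed cyclic element is determined by any one of its terms $e_{-\theta_C}$, so there are at most two of them. For each such $e$, let $Y_e$ be the subgroup of those $y\in Y^\delta$ that have a lift in $\CN^\delta$ fixing $e$. By (a), $Y^\delta$ is the union of the $Y_e$. A group is not the union of two proper subgroups, so $Y^\delta=Y_e$ for some $e$.

(2) We have $Y^\delta=1$ by (a). Let $d$ be the number of components. Then $\delta^de_{-\theta_C}=-e_{-\theta_C}$, since otherwise the $\delta$-translates of $e_{-\theta_C}$ would give a $\delta$-fixed cyclic element. Choose an odd power $\gamma$ of $\delta^d|_C$ whose order is a power of $2$. It also negates $e_{-\theta_C}$, so (a) applied to $(C,\gamma)$ gives $Y_C^\gamma=1$. Hence $f_C=|Y_C|\equiv|Y_C^\gamma|=1\pmod 2$.
\end{proof}

Now let $\delta$ be arbitrary. The groups $Y$, $\CN$ and the set of cyclic elements are products over the $\delta$-orbits of components. Call $C$ \emph{exceptional} if its orbit falls under case (2). We fix a cyclic element $e$, chosen as in (1) on the non-exceptional orbits and arbitrarily on the others. Then
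\begin{equation}\label{good}
\text{every $y\in Y^\delta$ has a lift $\dot y\in\CN^\delta$ that fixes $e$.}
\end{equation}
We take $\dot y=1$ for $y=1$. Define signs $\epsilon_C$ by $\delta e_{-\theta_C}=\epsilon_Ce_{-\theta_{\delta C}}$. Thus $\epsilon_C=1$ unless $C$ is exceptional.

\section{A Tits group over $\bF$}\label{sec:bF}

\subsection{Lifting the translations}
Choose $v_C\in\bO^\times$ such that $\sigma(v_C)=\epsilon_Cv_{\delta C}$ for all $C$, and $v_C=1$ if $C$ is not exceptional. On an exceptional orbit of length $d$ this amounts to solving $\sigma^d(v)=-v$, which Lang's theorem allows. Put $\varpi_C=\varpi v_C^{f_C}$. Since $f_C$ is odd for exceptional $C$, we have
\begin{equation}\label{unif}
\sigma(\varpi_C)=\epsilon_C\varpi_{\delta C}\qquad\text{for all $C$}.
\end{equation}
As $f_C\lambda_C\in Q^\vee\subset X_*(T)$, we may define
\[\iota:X_*(T)\longrightarrow T(\bF),\qquad \iota(\lambda)=\lambda(\varpi)\prod_C(f_C\lambda_C)(v_C).\]
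This is a $W_0$-equivariant homomorphism, and $\iota(\lambda)$ lifts $t_\lambda$. For $\lambda\in Q^\vee$ we have $\iota(\lambda)=\prod_C\lambda_C(\varpi_C)$. The last formula also defines a homomorphism $\iota_\ad:P^\vee\to T_\ad(\bF)$. If no component is exceptional, then $\iota(\lambda)$ is just $\lambda(\varpi)$.

\subsection{The group $\bT$}
Call a pinning of $(G_{\bF},T,\Delta_0)$ \emph{adapted} if the special point it defines is the origin of $V$. The group $T_\ad(\bO)$ permutes the adapted pinnings. Choose one of them. It gives homomorphisms $\CN\to N(\bF)$ and $\CN_\ad\to G_\ad(\bF)$, and root vectors $e_\alpha$ over $\bF$ for $\alpha\in\Pi$. We use the same letters for elements of $\CN$, $\CN_\ad$ and for their images. Set
\[\bT=\{\iota(\lambda)\,n\mid\lambda\in X_*(T),\ n\in\CN\}.\]
For $\ba=\alpha+k\in\bD$ with $\alpha\in C$, put
\[X_\ba=\varpi_C^k\,e_\alpha,\qquad n_\ba=n(X_\ba).\]
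The family $(X_\ba)$ is an affine pinning in the sense of \cite{GH}.

\begin{proposition}\label{prop:bF}
The set $\bT$ is a group that maps onto $\bW$ with kernel $\bS$. The element $n_\ba$ lies in $\bT$, lifts $s_\ba$, and has square $\alpha^\vee(-1)$. The $n_\ba$ satisfy the braid relations.
\end{proposition}

\begin{proof}
Since $\iota$ is $W_0$-equivariant, $\bT$ is a group. If $n$ lifts $y$, then $\iota(\lambda)n$ lifts $t_\lambda y$. So $\bT\to\bW$ is onto, and its kernel is the image $\bS$ of $Q^\vee\otimes\{\pm1\}$. By (T1), $n_\ba^2=\alpha^\vee(-1)$ and $n_\ba=\iota(k\alpha^\vee)n(e_\alpha)$. The latter lies in $\bT$ and lifts $t_{k\alpha^\vee}s_\alpha=s_\ba$.

Let $\ba\ne\ba'$ have gradients $\alpha,\alpha'$, and suppose that $s_\ba s_{\ba'}$ has finite order. Then $\alpha,\alpha'$ are linearly independent, and $s_\alpha s_{\alpha'}$ has the same order. Consider the closed subsystem $\Psi=\Phi\cap(\BZ\alpha+\BZ\alpha')$. If $i\alpha+j\alpha'\in\Psi$, then $i\ba+j\ba'$ is an affine root. It has constant sign on the alcove, which forces $ij\geqslant0$. So $\{\alpha,\alpha'\}$ is a base of $\Psi$, and $(X_\ba,X_{\ba'})$ is a pinning of the split reductive subgroup containing $T$ with root system $\Psi$. The braid relation is (T2) for this subgroup.
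\end{proof}

For $w\in\bW_\af$, let $m(w)$ be the product of the $n_\ba$ along a reduced word for $w$. Given any lifts $m(\tau)\in\bT$ of the elements $\tau\in\Omega$, with $m(1)=1$, put $m(w\tau)=m(w)m(\tau)$. By Proposition \ref{prop:bF}, these lifts make $\bT$ a Tits group of $\bW$.

\section{The Tits group over $F$}\label{sec:F}

\subsection{The Frobenius morphism}
Let $\sigma_0$ be the $\sigma$-semilinear automorphism of $G_{\bF}$ that preserves the pinning and induces $\delta$ on the based root datum. It acts by $\delta$ on $V$, on the image of $\CN$ and on the integral root vectors, and $\sigma_0(\lambda(u))=(\delta\lambda)(\sigma u)$. Recall the element $\nu=t_\mu z$ of \S\ref{sec:bW}. By Lemma \ref{lem:lift}(2), $z$ has a lift $g_z\in\CN_\ad$ that fixes $e$. Put
\[\dot\nu=\iota_\ad(\mu)\,g_z\in G_\ad(\bF).\]

\begin{lemma}\label{lem:frob}
For a suitable adapted pinning we have $\sigma=\Ad(\dot\nu)\circ\sigma_0$.
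\end{lemma}

\begin{proof}
Start with any adapted pinning, and put $\sigma'=\Ad(\dot\nu)\circ\sigma_0$. The semilinear automorphisms $\sigma$ and $\sigma'$ agree on $T$, so $\sigma=\Ad(h)\circ\sigma'$ for some $h\in T_\ad(\bF)$. They also agree on $V$, so $h\in T_\ad(\bO)$. By Lang's theorem, $h=g\sigma(g)^{-1}$ with $g\in T_\ad(\bO)$. Moving the pinning by $\Ad(g)$ replaces $\sigma'$ by $\Ad(g)\sigma'\Ad(g)^{-1}=\Ad(h)\sigma'=\sigma$.
\end{proof}

From now on we use such a pinning.

\begin{lemma}\label{lem:stable}
The group $\bT$ is $\sigma$-stable, and $\sigma(n_\ba)=n_{\sigma\ba}$ for all $\ba\in\bD$.
\end{lemma}

\begin{proof}
We treat $\sigma_0$ and $\Ad(\dot\nu)$ separately. From $\sigma(v_C)=\epsilon_Cv_{\delta C}$ we get $\sigma_0(\iota(\lambda))\in\iota(\delta\lambda)\bS$. So $\sigma_0$ preserves $\bT$. By \eqref{unif} and the definition of $\epsilon_C$, we have $\sigma_0(X_\ba)=X_{\delta\ba}$.

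If $n\in\CN$ lifts $y$ and $\eta\in P^\vee$, then $\eta-y\eta\in Q^\vee$ and $\Ad(\eta(u))(n)=(\eta-y\eta)(u)\,n$ for $u\in\bF^\times$. Hence, with $y'=zyz^{-1}$,
\begin{equation}\label{conj}
\Ad(\dot\nu)\bigl(\iota(\lambda)n\bigr)=\iota(z\lambda+\mu-y'\mu)\,\Ad(g_z)(n).
\end{equation}
So $\Ad(\dot\nu)$ preserves $\bT$. For $\ba=\alpha+k\in\bD$ with $\alpha\in C$, we have $\Ad(g_z)e_\alpha=e_{z\alpha}$, and \eqref{action} gives
\[\Ad(\dot\nu)X_\ba=\varpi_C^{\,k+\langle z\alpha,\mu\rangle}e_{z\alpha}=X_{\nu\ba}.\]
Thus $\sigma(X_\ba)=X_{\sigma\ba}$, and therefore $\sigma(n_\ba)=n_{\sigma\ba}$.
\end{proof}

\subsection{The elements of length zero}

\begin{proposition}\label{prop:omega}
Let $\tau=t_\lambda y\in\Omega^\sigma$. Then $y\in Y^\delta$, and the lift $m(\tau)=\iota(\lambda)\dot y\in\bT$, with $\dot y$ as in \eqref{good}, is fixed by $\sigma$.
\end{proposition}

\begin{proof}
Since $\nu$ acts trivially on $\Omega$, the element $\tau$ is fixed by both $\nu$ and $\delta$. So $\delta\lambda=\lambda$ and $y\in Y^\delta$. If $C$ is exceptional, then $y$ is trivial on $C$ by Proposition \ref{prop:key}(2), and so $\lambda_C=0$ because $\Omega_\ad\to Y$ is injective. Hence $\iota(\lambda)=\lambda(\varpi)$. Both factors of $m(\tau)$ are therefore fixed by $\sigma_0$.

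By Lemma \ref{lem:lift}(3), $\Ad(g_z)(\dot y)=\dot y$. So \eqref{conj} gives $\Ad(\dot\nu)(m(\tau))=\iota(\lambda')\dot y$ for some $\lambda'$. This element lifts $\nu\tau\nu^{-1}=\tau$, so $\lambda'=\lambda$. Thus $\Ad(\dot\nu)$ fixes $m(\tau)$ too.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Define $m(w)$ for $w\in\bW$ as at the end of \S\ref{sec:bF}, using Proposition \ref{prop:omega} for the elements of $\Omega^\sigma$. By Lemma \ref{lem:stable}, $\bT$ is a $\sigma$-stable Tits group of $\bW$, and $\sigma(m(w))=m(\sigma(w))$ for $w\in\bW_\af$. So by (D1), $m(w)$ lies in $\CT=\bT^\sigma\subset N(F)$ for every $w\in W$. Hence $\CT\to W$ is onto, and its kernel is $\bS^\sigma=S_2$. The property concerning reduced expressions follows from (D3) and the same property over $\bF$.

It remains to compute $m(s_a)^2$. Let $\CX$ be the orbit attached to $a\in\Delta$ in (D2). Take a reduced word $s_a=s_{\ba_1}\cdots s_{\ba_r}$ in $\bW_\CX$, and let $\alpha_j$ be the gradient of $\ba_j$. The reversed word is also a reduced word for $s_a$. Using $n_{\ba_j}^2=\alpha_j^\vee(-1)$ from the middle outwards, we get
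\[m(s_a)^2=n_{\ba_1}\cdots n_{\ba_r}\,n_{\ba_r}\cdots n_{\ba_1}=\xi(-1),\qquad \xi=\sum_{j=1}^rs_{\alpha_1}\cdots s_{\alpha_{j-1}}(\alpha_j^\vee).\]
Since $s_a$ is the longest element, $\xi$ is the sum of the positive coroots of the finite root system whose base is the set of gradients of $\CX$. Therefore $\xi\in X_*(T)^\sigma=X_*(A)$, $s_a\xi=-\xi$, and $\langle\alpha_1,\xi\rangle=2$. The gradient of $a$ is $b=\alpha_1|_A$, and $s_a$ acts on $X_*(A)$ as the reflection $s_b$. So $-\xi=\xi-2b^\vee$, that is, $\xi=b^\vee$. The theorem is proved. \qed

\subsection{Two remarks}

\begin{remark}
The lifts $m(\tau)$, $\tau\in\Omega^\sigma$, have two further properties. They commute with each other, because the $\dot y$ do. They also permute the $X_\ba$, by the calculation made for $\dot\nu$ in Lemma \ref{lem:stable}. Hence $m(\tau)m(s_a)m(\tau)^{-1}=m(\tau s_a\tau^{-1})$ for $a\in\Delta$.
\end{remark}

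\begin{remark}
The choices of $e$ and of the $v_C$ both matter. Suppose that $\operatorname{char}F\ne2$.

(1) For $\mathrm{SL}_4$ the cyclic elements are the matrices $e^\pm=E_{12}+E_{23}+E_{34}\pm E_{41}$. An integral monomial matrix commuting with $e^\pm$ is a power of $e^\pm$ up to sign. If $\delta=1$, only $e^-$ satisfies \eqref{good}, because $\det e^\pm=\mp1$. If $\delta\ne1$, only $e^+$ does, because $\delta$ inverts the group element $(e^\pm)^2$, and $(e^\pm)^4=\pm1$. For the non-quasi-split group $\mathrm{GU}_4$, using $e^-$ gives $\sigma(m(\tau))=-m(\tau)$ whenever $y\ne1$.

(2) The unramified group $\mathrm{SU}_3$ is exceptional. Consider the group generated by the $\lambda(\varpi)$ and the finite Tits group of a $\sigma$-stable pinning. Its $\sigma$-fixed lifts of $s_{1-\theta}$ are $\theta^\vee(\pm\varpi^{-1})n_{w_0}$, with $w_0$ the longest element of $W_0$. They have square $1$ instead of $\theta^\vee(-1)$.

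The explicit pair $(\bT,\sigma^*)$ in \S6.3 of the arXiv version of \cite{GH} uses the elements $\lambda(\varpi)$ for all groups, and corresponds to $e^-$ for both values of $\delta$. It needs adjusting in these two examples. For this reason Theorem \ref{main} asserts the existence of $\bT$ and does not refer to that particular pair.
\end{remark}

\end{document}
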